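\documentclass[prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\ta{\widetilde t_1}
\def\tb{\widetilde t_2}
\def\ba{\widetilde b_1}
\def\lsp{\widetilde\chi_1^0}
\def\met{p_T^{\rm miss}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Boosted di-bosons from the heavy stop doublet:\\
a mass limit and an extended reach from published searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the lighter top squark $\ta$ is nearly degenerate with the lightest
neutralino, the decays $\tb\to\ta Z/h$ and $\ba\to\ta W$ give two boosted
bosons and missing momentum. The strongest published limit on $\tb$ in this
scenario is 875 GeV. The best $2\sigma$ projection for the HL-LHC is 1.1 TeV,
or 1.4 TeV through the sbottom. We extend both without simulating events. The
visible final state depends only on the velocities of the parents and on one
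rest-frame momentum, and we derive lower bounds on the squark efficiency in
terms of the higgsino and gluino efficiencies of existing searches. For a
stop--neutralino splitting below about 10 GeV, the ATLAS Run 2 data then exclude
$\tb$ masses up to 1.11 TeV, or 1.03 TeV for equal $Z$ and $h$ branching ratios.
With the data-driven backgrounds of CMS, and for splittings up to 20--40 GeV,
3000 fb$^{-1}$ give $S/\sqrt B=5$ at $m_{\tb}=1.48$ TeV and $S/\sqrt B=2$ at
1.65 TeV. These numbers rest on stated approximations for the parton
luminosities, QCD radiation and boson tagging.
\end{abstract}
\maketitle

\section{Introduction}

A top squark slightly heavier than a bino-like neutralino can reduce the relic
density through coannihilation \cite{Boehm}. It is also hard to detect, because
little energy is released in $\ta\to c\lsp$ when $\Delta m=m_{\ta}-m_{\lsp}$ is
small. Direct searches reach $m_{\ta}\simeq550$--630 GeV \cite{mono,CMSstop}.

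Ghosh \cite{Ghosh} proposed to look instead for $\tb\tb^*$ production, tagging
the bosons from $\tb\to\ta Z/h$ as fat jets. For two benchmarks with
$m_{\tb}\simeq1$ TeV that study found $S/\sqrt B=4.3$ and 4.6 with
100 fb$^{-1}$ at 14 TeV. Its backgrounds did not include $Z(\nu\bar\nu)$+jets,
which is a leading one in the searches performed since \cite{ATLAS,CMS}.

Later work considered further final states and the accompanying sbottom
\cite{Cheng,Pierce,An,Kang}, with boosted bosons in Ref.~\cite{Kang}. The
strongest projection known to us is that of Duan {\it et al.} \cite{Duan}, who
use leptonic modes and 3000 fb$^{-1}$. They reach $S/\sqrt B=2$ at
$m_{\tb}\simeq1.1$ TeV from $\tb$ pairs. From sbottom pairs they reach
$m_{\ba}\simeq1375$ GeV, corresponding to $m_{\tb}\simeq1.4$ TeV. The strongest
experimental limit known to us is $m_{\tb}\simeq875$ GeV, for $\tb\to\ta Z$
followed by a four-body $\ta$ decay \cite{ATLASt2}.

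ATLAS \cite{ATLAS} and CMS \cite{CMS} have meanwhile searched for two hadronic
bosons with missing momentum, interpreting the results for electroweakinos and
for gluinos. In this paper we transfer these searches to the squarks. The role
of the rest-frame momentum in a two-body decay is well known and underlies the
razor variables \cite{Rogan}. Simplified-model tools reuse efficiencies by
assuming that the production mode is irrelevant \cite{SModelS}, an assumption
that has been tested numerically in other channels \cite{tests}. We replace it
with an inequality that holds for any dependence of the efficiency on the
transverse velocity of the parents.

The decay kinematics and the inequality are exact. The numerical results also
need the approximations A1--A3 of Sec.~\ref{strategy}, which we motivate but do
not prove.

Section~\ref{spectrum} fixes the spectrum and three benchmark models.
Section~\ref{strategy} derives the efficiency bounds, and Sec.~\ref{results}
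gives the limit, the reach and their uncertainties.

\section{Squark mass spectrum}
\label{spectrum}

We take a mostly right-handed $\ta$ that decays promptly, and a left-handed
$\ba$. The other superpartners, except the bino, and the additional Higgs bosons
are heavy. Let $m_L^2$ and $m_tX_t$ be the left--left and off-diagonal entries
of the stop mass matrix, and $\sin\theta$ the left-handed component of $\ta$.
At tree level
\begin{align}
m_L^2&=m_{\ba}^2+m_t^2+m_W^2\cos2\beta,\nonumber\\
m_{\tb}^2&=m_L^2+\frac{m_t^2X_t^2}{m_L^2-m_{\ta}^2},\qquad
\sin^2\theta=\frac{m_{\tb}^2-m_L^2}{m_{\tb}^2-m_{\ta}^2}.
\label{masses}
\end{align}
The second relation is the characteristic polynomial evaluated at $m_L^2$. The
sbottom is therefore lighter than $\tb$ and is produced more often.

With $p$ the decay momentum and $v=246$ GeV, the widths are
\cite{Bartl,An,Duan}
\begin{align}
\Gamma(\ba\to\ta W)&=\frac{p^3\sin^2\theta}{\pi v^2},\nonumber\\
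\Gamma(\tb\to\ta Z)&=\frac{p^3\sin^22\theta}{8\pi v^2},\nonumber\\
\Gamma(\tb\to\ta h)&\simeq\cos^22\theta\;\Gamma(\tb\to\ta Z),\nonumber\\
\Gamma(\ba\to b\lsp)&=\frac{g'^2p^2}{72\pi m_{\ba}}.
\end{align}
The width for $\tb\to t\lsp$ is comparable to the last of these.

Table~\ref{tab:models} lists three models with $|X_t|=2$ TeV, a mixing of the
size favoured by the Higgs mass. We have not computed $m_h$ or the relic density
for them. In each model the decays to the bino are at or below the percent
level, and $\tb\to\ba W$ is closed. We use ${\cal B}(\ba\to\ta W)=0.99$ and
${\cal B}_Z\equiv{\cal B}(\tb\to\ta Z)=0.5$, both rounded down.

\begin{table}[t]
\begin{tabular}{|c|ccc|c|cc|}
\hline
Model & $m_{\tb}$ & $m_{\ba}$ & $m_{\ta}$ & $\sin^2\theta$ & $p_W$ & $p_Z$\\
\hline
A & 1481 & 1460 & 350 & 0.021 & 686 & 696\\
B & 1484 & 1460 & 720 & 0.033 & 549 & 563\\
C & 1647 & 1630 & 640 & 0.017 & 687 & 696\\
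\hline
\end{tabular}
\caption{Benchmark models from Eq.~(\ref{masses}), with a running top mass of
150 GeV and $\cos2\beta\simeq-1$. Masses and decay momenta are in GeV.
\label{tab:models}}
\end{table}

\section{Collider Strategy}
\label{strategy}

The signal processes are
\begin{align*}
pp\to\tb\tb^*&\to ZZ,\,Zh+\met+\text{soft jets},\\
pp\to\ba\ba^*&\to W^+W^-+\met+\text{soft jets}.
\end{align*}
We keep the published selections unchanged, so that their backgrounds are known.

CMS \cite{CMS} requires two $R=0.8$ jets with $p_T>200$ GeV and groomed masses
in $[70,100]$ GeV, and bins the events in $\met$. This window contains both
$m_W$ and $m_Z$. The reference signal is a pair of 1700 GeV gluinos. Each decays
to two soft quarks and a 1650 GeV neutralino, which inherits its velocity. The
neutralino decays to a $Z$ and a nearly massless particle, with momentum
$p_0=822.5$ GeV. Table~2 of Ref.~\cite{CMS} gives, for 137 fb$^{-1}$,
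\beq
\begin{array}{l|cccc}
\met>t\ ({\rm GeV}) & 600 & 800 & 1000 & 1200\\ \hline
\text{background} & 26.0 & 3.8 & 0.60 & 0.20\\
\text{observed} & 27 & 7 & 4 & 1\\
\text{gluino signal} & 32.6 & 26.0 & 18.8 & 11.6
\end{array}
\label{cmsdata}
\eeq

ATLAS \cite{ATLAS} uses two tagged $R=1$ jets with $p_T>200$ GeV. It rejects
events with a jet of $p_T>30$ GeV and $|\eta|<2.8$ within one radian in azimuth
of the missing momentum. The reference signal is a pair of higgsinos of mass
$M'$, each decaying to $Z$ or $h$ and a gravitino. With 139 fb$^{-1}$ the 95\%
C.L. exclusions are
\beq
\begin{array}{ll}
450<M'<940\ {\rm GeV}, & {\cal B}_Z=1,\\
500<M'<850\ {\rm GeV}, & {\cal B}_Z=1/2.
\end{array}
\label{atlasdata}
\eeq

We make three approximations.
\begin{enumerate}
\item[A1.] Total rates are taken from Table~\ref{tab:xs}. Shapes are computed at
leading order with power-law parton luminosities. Differences between the
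rapidity distributions of signal and reference are neglected.
\item[A2.] For CMS, a hadronic signal event passes the tags and vetoes at least
as often as a reference event whose boson momenta are larger by the factor
$p_0/p$. We use this only for $p_0/p\le1.5$.
\item[A3.] For ATLAS, we restrict to $\Delta m\lesssim10$ GeV and treat $\ta$ as
invisible, as Ref.~\cite{ATLAS} does for electroweakino splittings of this size.
Longitudinal bosons are tagged at least as well as those in the reference
sample. Radiation from the incoming partons is treated at leading-logarithmic
accuracy, and radiation from the slow squarks is neglected.
\end{enumerate}

\begin{table}[t]
\begin{tabular}{|cc|cc|cc|cc|}
\hline
\multicolumn{4}{|c|}{One squark} & \multicolumn{2}{c|}{Higgsinos} &
\multicolumn{2}{c|}{Gluino}\\
\hline
900 & 14.5 & 1250 & 1.22 & 850 & 2.49 & 1600 & 8.87\\
1000 & 6.83 & 1350 & 0.646 & 900 & 1.81 & 1700 & 5.07\\
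1050 & 4.76 & 1400 & 0.473 & 950 & 1.33 & 1800 & 2.93\\
1100 & 3.35 & 1500 & 0.257 & 1000 & 0.969 & & \\
1150 & 2.38 & 1600 & 0.142 & 1100 & 0.538 & & \\
1200 & 1.70 & & & & & & \\
\hline
\end{tabular}
\caption{Masses (GeV) and pair production cross sections (fb) at 13 TeV
\cite{xs}. We interpolate $\ln\sigma$ linearly.
\label{tab:xs}}
\end{table}

The derivation has five steps.

\begin{itemize}

\item S1: {\it Decay.} Let a narrow scalar of mass $M$ and four-velocity $u$
decay to a boson $V$ and an unseen particle of mass $m$. In the rest frame the
boson has energy and momentum
\beq
E=\frac{M^2-m^2+m_V^2}{2M},\quad p=\sqrt{E^2-m_V^2}.
\eeq
The decay is isotropic, so its four-momentum $k$ is distributed as
\beq
dP=\delta(u\cdot k-E)\,\frac{d^3k}{4\pi p\,k^0}.
\label{decay}
\eeq
For a vector boson the amplitude is proportional to $\epsilon^*\!\cdot u$, which
fixes the polarization in terms of $u$ and $k$. At given $u$, the visible decay
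products thus depend on $M$ and $m$ only through $E$. Equation~(\ref{decay})
also holds for the reference neutralinos, which are Majorana particles. Equating
$E$ with its value for a higgsino gives
\beq
m_{\ta}^2=(M-M')\Big(M-\frac{m_V^2}{M'}\Big).
\label{map}
\eeq
If this holds for $V=Z$, the Higgs energies in our application agree to within
1 GeV.

Define $\rho=M^2/(M^2+P_T^2)$, where $P_T$ is the transverse momentum of the
parent. Boosting first along $P_T$ and then along the beam gives
\beq
\vec k_T=\Big(\frac{E\sqrt{1-\rho}+p\,n_x}{\sqrt\rho},\;p\,n_y\Big),
\label{kT}
\eeq
with $\vec n$ uniform on the unit sphere. The two parents have opposite
transverse momenta. Production therefore enters the transverse kinematics only
through the normalized distribution $f(\rho)$.

\item S2: {\it Production.} Let $\pm\xi$ be the rapidities of the parents in the
pair frame. Put $z=\sech^2\xi$ and $\varphi=1-2\rho+2\rho^2$. Up to constants,
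the squared matrix elements ${\cal F}$ \cite{ME} are
\beq
\begin{array}{ll}
gg\to\widetilde q\widetilde q^*: & (16-9z)\,\varphi,\\
q\bar q\to\widetilde q\widetilde q^*: & (1-\rho)z,\\
gg\to\widetilde g\widetilde g: & (4/z-1)(1-z\varphi/2),\\
q\bar q\to\widetilde g\widetilde g,\,\widetilde H\widetilde H: & 2-(1-\rho)z.
\end{array}
\label{ME}
\eeq
For a pair of mass $Q$, with velocity $\hat\beta$ and scattering angle
$\hat\theta$, A1 means
$d\sigma\propto Q^{-n}{\cal F}\hat\beta\,d\ln Q\,d\cos\hat\theta$.
Then $\sigma\propto M^{-n}$, so $n$ can be read from Table~\ref{tab:xs}. Using
$4M^2/Q^2=\rho z$ and $\hat\beta\cos\hat\theta=\tanh\xi$, we find
\beq
d\sigma\propto\rho^{n/2-1}z^{n/2+1}{\cal F}\,d\rho\,d\xi .
\label{shape}
\eeq
All the $\xi$ integrals follow from
$\int z^{a+1}d\xi=\frac{2a}{2a+1}\int z^a d\xi$.

We also need the fraction $F$ of squark pairs that come from $q\bar q$. The
partonic cross section is $2\pi\alpha_s^2\hat\beta^3/27Q^2$. For a
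flavour-symmetric sea and without hypercharge, the four higgsino modes sum to
$\pi\alpha_2^2\hat\beta(3-\hat\beta^2)/24Q^2$. At equal masses the ratio of
hadronic rates is $\frac{16}{9(n+2)}(\alpha_s/\alpha_2)^2\simeq1.4$, for
$n\simeq7$ and $(\alpha_s/\alpha_2)^2\simeq7$. At 1100 GeV this gives the
estimate $F\simeq1.4\times0.538/3.35=0.22$. We use $F=0.2$.

\item S3: {\it Efficiency bound.} Let $e(\rho)\in[0,e_{\max}]$ be the selection
probability at fixed $\rho$, including the detector response. The efficiency is
$\varepsilon=\int e f\,d\rho$. For any constant $\kappa_0$,
\[
e\,(f_{\rm sig}-\kappa_0f_{\rm ref})\ge
-e_{\max}(\kappa_0f_{\rm ref}-f_{\rm sig})_+ ,
\]
where $x_+=\max(x,0)$. Integration gives
\begin{align}
\varepsilon_{\rm sig}&\ge\kappa_0\,\varepsilon_{\rm ref}-e_{\max}\,\delta,
\nonumber\\
\delta&=\int_0^1(\kappa_0f_{\rm ref}-f_{\rm sig})_+\,d\rho .
\label{bound}
\end{align}
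The function $e(\rho)$ itself is never needed.

\item S4: {\it Gluino reference.} Table~\ref{tab:xs} gives $n=9.4$ for the gluino
and $n=8.6$--9.0 for squarks between 1350 and 1600 GeV. We use $n=9$ for both
and write $f=\frac92\rho^{7/2}g(\rho)$. With the weight $\frac92\rho^{7/2}$ one
has $\langle\varphi\rangle=107/143$ and $\langle1-\rho\rangle=2/11$.
Equations~(\ref{ME}) and (\ref{shape}) then give
\begin{align}
g_{\widetilde q}&=1.069\,\varphi+1.1\,(1-\rho)\ge0.942,\nonumber\\
g_{\widetilde g}^{gg}&=(1-0.448\,\varphi)/0.665\le1.168,\nonumber\\
g_{\widetilde g}^{q\bar q}&=\tfrac{12}{11}-\tfrac12(1-\rho)\le1.091 .
\end{align}
The first quadratic has its minimum at $\rho=0.757$, and the second line uses
$\varphi\ge1/2$. Hence $f_{\widetilde q}\ge0.8f_{\widetilde g}$ at every $\rho$,
for any mixture of the two gluino channels. Equation~(\ref{bound}) holds with
$\kappa_0=0.8$ and $\delta=0$.

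By Eq.~(\ref{kT}), $\vec k_T/p$ depends on $p$ only through $E/p$, which lies
between 1.006 and 1.014 in all our cases. A cut $\met>t$ on the signal thus
corresponds to a cut at $t\,p_0/p$ on the reference. If $t\,p_0/p\le1200$ GeV,
A2 and Eq.~(\ref{cmsdata}) give
\beq
\varepsilon_{ZZ}(t)\ge0.8\times\frac{11.6}{137\times5.07}=1.336\% .
\label{epscms}
\eeq
The condition is $p\ge685.4$ GeV for $t=1000$ GeV, and $p\ge548.3$ GeV for
$t=800$ GeV. For $WW$ the bound is multiplied by the squared ratio of hadronic
branching fractions, $(0.674/0.699)^2=0.93$.

Three observations support A2. First, the opening angle of the quarks is set by
$m_V/p$. This is 0.111 for the reference and 0.117 for the dominant $WW$ signal
of Models A and C, so these events are nearly scaled copies of each other. In
Model B it is 0.146. Second, for a Gaussian mass resolution of 10\% the window
keeps 89\% of $W$ jets and 82\% of $Z$ jets. Third, the reference has the same
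initial states as the signal, and its soft quarks carry about 100 GeV. The two
charm quarks carry $2\Delta m\,(M-E)/m_{\ta}$ on average, which is no larger for
$\Delta m\lesssim23$, 40 and 34 GeV in Models A, B and C.

Two effects of opposite sign are left out. Charm jets tend to point along the
missing momentum, which costs some efficiency in the angular cuts. On the other
hand, $W$ jets largely escape the $b$ veto that removes some $Z\to b\bar b$
decays.

\item S5: {\it Higgsino reference.} Here we match $p$ exactly through
Eq.~(\ref{map}), but incoming gluons radiate more than quarks. For incoming
partons with Casimir $C$, soft emissions form a Poisson process with intensity
$(\alpha_sC/\pi^2)\,dy\,d\phi\,d\ln q_T$. The falling parton densities cut it
off at $q_Te^{|y|}\simeq q_{\max}$. We take $q_{\max}=800$ GeV, about $0.3Q$.

Suppose that emissions in a region of volume $\Omega$ can spoil the event
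independently. The ratio of survival probabilities for gluons and quarks is
smallest when every such emission does so. It is therefore at least
\beq
R=\exp\Big[-(C_A-C_F)\frac{\alpha_s}{\pi^2}\,\Omega\Big].
\eeq
We include the azimuthal veto, emissions of 20--200 GeV inside either boson jet,
and all other emissions above 200 GeV. With $L=\ln(800/30)$,
\begin{align}
\Omega\le{}&2\,[L^2-(L-2.8)^2]+2\pi\ln10\nonumber\\
&+(2\pi-2)\ln^24=43.8 .
\end{align}
For $\alpha_s=0.12$ this gives $R\ge0.41$. We multiply the $gg$ part of the
signal by 0.4.

The slopes in Table~\ref{tab:xs} are 5.8 for the higgsinos and 7.6 for squarks
near 1.1 TeV. Rounding them to 6 and 8, we obtain
\begin{align}
f_{\widetilde H}&=\tfrac38\rho^2(5+4\rho),\nonumber\\
f_{\rm sig}&=\rho^3\big[\tfrac{96}{55}\varphi+4(1-\rho)\big],
\end{align}
where $f_{\rm sig}$ includes the factor 0.4. The condition
$f_{\rm sig}\ge f_{\widetilde H}/2$ reads
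\[
18.618\rho^3-39.952\rho^2+26.642\rho-5\ge0 .
\]
This cubic equals 0.13 at $\rho=1/3$ and 0.19 at its only local minimum,
$\rho=0.90$. The condition therefore holds on $[1/3,1]$. On $[0,1/3]$ the ratio
$f_{\rm sig}/(\rho f_{\widetilde H})$ decreases to 1.53, so it exceeds $3/2$.
For $\kappa_0=1/2$ it follows that
\beq
\delta\le\int_0^{1/3}\frac{1-3\rho}{2}\,f_{\widetilde H}\,d\rho=0.0034 .
\eeq

An excluded signal contains at least three events. At the two upper ends of
Eq.~(\ref{atlasdata}) this means $\varepsilon_{\rm ref}\ge1.5\%$ and 0.87\%.
The hadronic branching fractions are 0.49 and 0.33, and each of the two tags is
about 50\% efficient. Thus $e_{\max}\lesssim10\,\varepsilon_{\rm ref}$.
Allowing a ratio of up to 14 in each signal region, Eq.~(\ref{bound}) gives
\beq
\varepsilon_{\rm sig}\ge\kappa\,\varepsilon_{\rm ref},\qquad\kappa=0.45 .
\label{kappa}
\eeq
\end{itemize}

\section{Results and discussion}
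\label{results}

We begin with the Run 2 limit. A stop spectrum is excluded if it gives at least
as many events in every signal region as an excluded higgsino model. By
Eq.~(\ref{kappa}) this happens when $M'$, defined by Eq.~(\ref{map}), lies in
the range (\ref{atlasdata}) and
\beq
\kappa\,\sigma_{\widetilde q}(m_{\tb})\ge\sigma_{\widetilde H}(M') .
\eeq
For ${\cal B}_Z=1$ and $M'=940$ GeV this requires
$\sigma_{\widetilde q}\ge1.41/0.45=3.1$ fb. For ${\cal B}_Z=1/2$ and
$M'=850$ GeV it requires 5.5 fb. The exclusion thus extends to
\beq
m_{\tb}=1.11\ {\rm TeV}\quad\text{and}\quad1.03\ {\rm TeV},
\eeq
respectively, without any contribution from the sbottom.

Table~\ref{tab:limit} shows the dependence on $\kappa$. The least certain input
is $R$, which moves from 0.50 to 0.34 as $q_{\max}$ goes from 500 to 1200 GeV.
Both limits stay above 875 GeV even if $\kappa$ is halved.

The comparison with Ref.~\cite{ATLASt2} needs two qualifications. That search
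applies at a larger $\Delta m$, where a lepton from $\ta$ can be seen. Also, the
values of $m_{\ta}$ at our limit lie below the monojet bound \cite{mono}. Our
limit is therefore a stronger constraint from $\tb$ production, but it removes
no spectrum that direct $\ta$ searches allow.

\begin{table}[t]
\begin{tabular}{|c|cc|cc|}
\hline
 & \multicolumn{2}{c|}{${\cal B}_Z=1$} & \multicolumn{2}{c|}{${\cal B}_Z=1/2$}\\
$\kappa$ & $m_{\tb}$ & $m_{\ta}$ & $m_{\tb}$ & $m_{\ta}$\\
\hline
0.22 & 1010 & 260 & 930 & 280\\
{\bf 0.45} & {\bf 1110} & {\bf 430} & {\bf 1030} & {\bf 430}\\
1 & 1230 & 590 & 1140 & 580\\
\hline
\end{tabular}
\caption{Largest excluded $\tb$ mass and the corresponding $\ta$ mass, in GeV.
The middle row is our result. The last row is what the usual simplified-model
assumption would give.
\label{tab:limit}}
\end{table}

We now turn to 3000 fb$^{-1}$ at 14 TeV. Up to scaling violations, dimensional
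analysis gives
\beq
\sigma_{14}(M)=\big(\tfrac{13}{14}\big)^2\,
\sigma_{13}\big(\tfrac{13}{14}M\big).
\eeq
For the signal we lower the prefactor from 0.86 to 0.83 to allow for these
violations. The result at 1 TeV is 9.7 fb, close to the 10 fb used in
Ref.~\cite{Ghosh}. The background in Eq.~(\ref{cmsdata}) falls as $t^{-7.4}$
between 600 and 1000 GeV, so the same law raises it by a factor of 1.5. With the
luminosity ratio, the total factor is 32.8. Equation~(\ref{epscms}) gives
\begin{align}
S&\ge40.1\ {\rm fb}^{-1}\times\sigma_{\rm eff},\nonumber\\
\sigma_{\rm eff}&=0.91\,\sigma_{14}(m_{\ba})+0.25\,\sigma_{14}(m_{\tb}),
\end{align}
where $0.91=0.93\times0.99^2$. The yields are in Table~\ref{tab:reach}. We quote
$S/\sqrt B$, the measure used in Refs.~\cite{Ghosh,Duan}.

\begin{table}[t]
\begin{tabular}{|c|ccc|c|cc|c|}
\hline
Model & $\sigma_{\ba}$ & $\sigma_{\tb}$ & $\sigma_{\rm eff}$ & $t$ & $S$ & $B$ &
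$S/\sqrt B$\\
\hline
A & 0.518 & 0.459 & 0.586 & 1000 & 23.5 & 19.7 & 5.3\\
B & 0.518 & 0.450 & 0.584 & 800 & 23.4 & 125 & 2.1\\
C & 0.197 & 0.179 & 0.224 & 1000 & 9.0 & 19.7 & 2.0\\
\hline
\end{tabular}
\caption{Cross sections (fb), cut $\met>t$ (GeV) and event yields for
3000 fb$^{-1}$ at 14 TeV. The signal yields are lower bounds under A1 and A2.
\label{tab:reach}}
\end{table}

Model A has nearly the same $\ta$ mass as the first benchmark of
Ref.~\cite{Ghosh}. That mass is now excluded, and we keep the model only for
comparison. It gives $S/\sqrt B>5$ at $m_{\tb}=1.48$ TeV. Scaling the result of
Ref.~\cite{Ghosh} to the same luminosity at fixed efficiency gives about
1.23 TeV, with no $Z$+jets background.

Models B and C lie above the present direct bounds on $\ta$, and beyond the
heavy squark reach of Ref.~\cite{Duan}. Model C moves that reach from 1.4 to
1.65 TeV, where the cross section is more than four times smaller. The gain
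comes from the large hadronic branching fractions, from collecting $\ba$ and
$\tb$ in one mass window, and from a $\met$ cut that grows with $p$. The
leptonic analysis remains stronger at small mass gaps, where it reaches
$m_{\lsp}\simeq1.1$ TeV. Direct $\ta$ searches will also improve with more data.

The projection has several uncertainties. Taking $F=0.1$ would lower the factor
0.8 to 0.72, which costs about 20 GeV. With Poisson likelihood ratios in place
of $S/\sqrt B$, the discovery significance of Model A is 4.6 and the exclusion
significance of Model C is 1.8.

The largest uncertainty is the background above 1 TeV. Its estimate rests on
three sideband events and a transfer factor of 0.198, while CMS observed four
events in the signal region. Pooling the two samples gives 1.16 events in place
of 0.60, and hence $B=38$. Including the sideband statistics and a 10\%
systematic error, the variance is $1.198B+(0.1B)^2=60$. The $2\sigma$ reach is
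then $m_{\tb}\simeq1.55$ TeV, but only for $m_{\ta}\lesssim490$ GeV, and Models
B and C fall to about $1.2\sigma$. Testing these two models thus needs good
control of the background. The CMS selection cuts only on the groomed mass, so a
two-prong tagger could still be added to reduce it.

In conclusion, published di-boson searches can be transferred to the heavy stop
doublet by matching one decay momentum and bounding one velocity distribution.
Within the stated approximations, this extends the limit from $\tb$ production
to 1.11 TeV and the statistical $2\sigma$ reach of the HL-LHC to 1.65 TeV. The
collaborations could test A1--A3 directly by passing squark samples through
their existing selections.

\end{document}
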